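\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\e}{\epsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\hy}[1]{\textup{\textbf{(#1)}}}
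\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Fluctuation Theorem without Specification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\textbf{Abstract.}
Cuneo, Jak\v si\'c, Pillet and Shirikyan proved the large deviation principle
for empirical measures and the Fluctuation Theorem, for all continuous
potentials, on expansive systems with specification. We show that specification
is superfluous: it suffices that a single orbit segment of length $n$ can be
closed up in time $o(n)$. Neither transitivity nor entropy density of ergodic
measures is required, and the rate function, which need not be convex, is
explicit. The closing time $o(n)$ is optimal. For non-expansive maps satisfying
the usual conditions on entropy and pressure, closing with precision
$(\log n)^{-p}$ suffices if $p>1$ and does not suffice if $p=1$. For weak Gibbs
measures we remove every hypothesis of expansiveness type, and also cover all
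factors of maps with the shadowing property.}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The Fluctuation Theorem (FT) is the Large Deviation Principle (LDP) for entropy
production, and the Fluctuation Relation (FR) is a symmetry of its rate
function. This paper asks how chaotic a system must be for them to hold.

Following the numerical work~\cite{ECM93}, Gallavotti and Cohen~\cite{GC95}
derived the FT and FR for transitive Anosov diffeomorphisms. Maes and
Verbitskiy~\cite{MV03} treated regular potentials over expansive homeomorphisms
with specification. Cuneo, Jak\v si\'c, Pillet and Shirikyan~\cite{CJPS17} (see
also~\cite{CJPS26}) reached all continuous potentials, at the level of empirical
measures, both for periodic orbits and for weak Gibbs measures. In
\cite[Section~1.6]{CJPS17} they raise the problem of weakening expansiveness and
specification. We show that specification can be deleted from their periodic
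orbit theorem for expansive maps, and that the expansiveness-type assumption can
be deleted from their theorem on weak Gibbs measures. We also determine how far
the remaining closing hypothesis can be relaxed.

Throughout, $\varphi$ is a continuous map of a compact metric space $(M,d)$. We
write $\PP(M)$ for the Borel probability measures with the weak topology,
$\PP_\varphi(M)$ for the invariant ones, $h$ for the Kolmogorov--Sinai entropy
and $\fp$ for the topological pressure. The word \emph{expansive} covers both
expansive homeomorphisms and forward expansive maps. For $G\in C(M)$ put
$\langle G,\Q\rangle=\int G\,\dd\Q$ and
\[
S_nG=\sum_{t=0}^{n-1}G\circ\varphi^t,\qquad
\mu_n^x=\frac1n\sum_{t=0}^{n-1}\delta_{\varphi^tx},\qquad
M_n=\{x:\varphi^nx=x\}.
\]
When $M_n$ is finite and non-empty, the periodic orbit ensemble is
\begin{equation}\label{ens}
\IP_n=\frac1{Z_n(G)}\sum_{x\in M_n}\ee^{S_nG(x)}\delta_x,\qquad
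Z_n(G)=\sum_{x\in M_n}\ee^{S_nG(x)}.
\end{equation}
A \emph{symmetry} is a continuous involution $\theta$ of $M$ such that
$\theta\varphi\theta=\varphi$ or, if $\varphi$ is invertible,
$\theta\varphi\theta=\varphi^{-1}$. In the second case it is a \emph{reversal}.
The entropy production is $\sigma=G-G\circ\theta$, and
$\widehat\Q=\Q\circ\theta$.

Besides specification, \cite[Theorem~3.1]{CJPS17} assumes a closing property,
called there weak periodic specification. It concerns one orbit segment at a
time, and can be phrased as follows.
\begin{description}
\item[(WPS)] \emph{For all $\delta,\eta>0$ and all large $n$, each $x\in M$
admits $y\in M_n$ such that $d(\varphi^tx,\varphi^ty)\le\delta$ for
$0\le t<(1-\eta)n$.}
\end{description}
Call a measure \emph{attainable} if it is the limit of a sequence
$\mu_{n_j}^{x_j}$ with $n_j\to\infty$, and let $\KK\subset\PP_\varphi(M)$ be the
set of attainable measures. Define
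\begin{equation}\label{rate}
\I(\Q)=\begin{cases}
\fp(G)-\langle G,\Q\rangle-h(\Q)&\text{if }\Q\in\KK,\\
+\infty&\text{otherwise.}
\end{cases}
\end{equation}

\begin{thmA}
Let $\varphi$ be expansive and satisfy \hy{WPS}, and let $G\in C(M)$.
\begin{description}
\item[Large deviations.] Under $\IP_n$, the measures $\mu_n^x$ obey the LDP with
rate function~\eqref{rate}. The set $\KK$ is the closure of the set of periodic
orbit measures. If $\varphi$ is transitive, then $\KK=\PP_\varphi(M)$.
\item[Fluctuation theorem.] For each symmetry $\theta$, the averages
$n^{-1}S_n\sigma$ obey the LDP with rate function
$I(s)=\inf\{\I(\Q):\langle\sigma,\Q\rangle=s\}$.
\item[Fluctuation relations.] For all $\Q\in\PP(M)$ and $s\in\R$,
\[
\I(\widehat\Q)=\I(\Q)+\langle\sigma,\Q\rangle,\qquad I(-s)=I(s)+s.
\]
\end{description}
\end{thmA}

\begin{remark}
The reason is that closing already produces gluing. Mark $k$ segments on one
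orbit, however far apart. Close the orbit, and cut the resulting cycle open by
discarding the longest unmarked arc. This shortens the orbit by a definite
factor. After enough repetitions, the marked segments fill almost all of it. The
number of repetitions is unbounded, so the tracing errors have to be summable.
Expansiveness guarantees this.
\end{remark}

The summability just mentioned is formalized by the Dini closing condition
\hy{DC} of Section~\ref{s:hyp}, under which Theorem~A extends to non-expansive
maps (Corollary~\ref{cor:per}). For weak Gibbs measures
(Definition~\ref{def:wg}) we obtain the following.

\begin{thmB}
Let $\IP$ be a weak Gibbs measure for $G\in C(M)$. Assume one of the following:
\begin{enumerate}[\upshape(1)]
\item \hy{WPS} holds, and $\varphi$ is expansive or $M$ is totally disconnected;
\item \hy{DC} holds;
\item $\varphi$ is a factor of a map with the shadowing property;
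\item $\varphi$ has the specification property or the approximate product
property.
\end{enumerate}
Then $\mu_n^x$ obeys the LDP under $\IP$ with rate function~\eqref{rate}, and
the FT and FR hold as in Theorem~A.
\end{thmB}

In the general theorems of~\cite{CJPS17}, expansiveness is replaced by upper
semicontinuity of entropy, \hy{USCE}, and by approximation of the pressure by
periodic orbits, \hy{PAP}. It is natural to hope that specification can be
deleted at that level of generality too, or that \hy{WPS} can be weakened in
Theorem~A. Our third result locates the threshold in both questions.

Say that a subshift \emph{closes with gap $m_n$} if, for large $n$, each of its
words of length $n-m_n$ occurs in a point of $M_n$. Say that $\varphi$
\emph{closes with precision $\delta(n)$} if \hy{WPS} holds with $\delta(n)$ in
place of $\delta$.

\begin{thmC}
\begin{enumerate}[\upshape(1)]
\item Let $0\le m_n<n$ be a non-decreasing sequence of integers. The FT
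for~\eqref{ens} holds for all subshifts that close with gap $m_n$, all $G$ and
all $\theta$ if and only if $m_n=o(n)$. Otherwise it fails on a mixing subshift,
for a reversal and a potential depending on one coordinate.
\item Assume \hy{USCE} and \hy{PAP}. If $\varphi$ closes with precision
$O((\log n)^{-p})$ for some $p>1$, then the LDP, FT and FR of Theorem~A hold.
For $p=1$ the FT can fail. In particular, \hy{USCE}, \hy{PAP} and \hy{WPS} do
not imply the FT.
\end{enumerate}
\end{thmC}

Failure means here that $n^{-1}S_n\sigma$ obeys no LDP at all.

\begin{remark}
The closest general results are those of Comman~\cite[Theorem~5.2]{Com09} and of
Pfister and Sullivan~\cite{PS05,PS18}. They derive the LDP from \hy{USCE} and
\emph{entropy density}: every invariant measure is a limit of ergodic ones, with
convergence of entropies. Li and Shi~\cite{LS24} dispense with \hy{USCE} for
expanding Thurston maps, where entropy density holds. Other gluing conditions on
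shift spaces are used in~\cite{CTY17,CJPS19}. Theorems~A and~B do not follow
from entropy density, even for mixing systems. Example~\ref{ex:dense} is a
mixing subshift to which both apply, with a measure of maximal entropy near
which all ergodic measures have entropy zero. We also show that \hy{USCE} is
automatic as soon as a weak Gibbs measure exists (Lemma~\ref{lem:usc}). It may
therefore be deleted from \cite[Theorem~4.5]{CJPS17} and \cite[Theorem~2]{PS18}.
\end{remark}

\begin{remark}
The set $\KK$ need not be convex, as one sees for the union of two full shifts.
Rate functions given by an entropy formula on a non-convex set of ``admissible''
measures are familiar for reducible Markov chains; see~\cite{Dau25} and the
references there. Takahasi~\cite{Tak25} found a non-convex rate function for
periodic points of the Dyck shift. Gelfert and Kwietniak~\cite{GK18} showed that
their non-uniform closing property and their gluing property are independent of
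each other. Our argument relies on the uniformity in \hy{WPS}.
\end{remark}

\begin{remark}
The results of~\cite{CJPS17} are stated for asymptotically additive sequences
$\{G_n\}$. By Cuneo's theorem~\cite{Cun20}, for each such sequence there is
$G\in C(M)$ with $\|G_n-S_nG\|_\infty=o(n)$. Passing from $G_n$ to $S_nG$
multiplies the weights by $\ee^{o(n)}$ and changes the entropy production by
$o(n)$. Theorems~A and~B therefore hold in that setting as well.
\end{remark}

Section~\ref{s:pre} lists the hypotheses and introduces a packing condition
which replaces specification. Sections~\ref{s:per} and~\ref{s:wg} deduce the
positive results from two statements proved afterwards: packing implies the LDP
(Section~\ref{s:ldp}), and closing implies packing (Section~\ref{s:pack}). The
counterexamples are in Section~\ref{s:opt}. They concern the periodic orbit
ensemble; we make no optimality claim for Theorem~B.

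\section{Preliminaries}\label{s:pre}

\subsection{Classes of dynamical systems}\label{s:hyp}

Metrics are normalized so that $M$ has diameter at most $1$. Put
\[
d_n(x,y)=\max_{0\le t<n}d(\varphi^tx,\varphi^ty),\qquad
\bar d_n(x,y)=\frac1n\sum_{t=0}^{n-1}d(\varphi^tx,\varphi^ty),
\]
and let $B_n(x,\e)$ and $\bar B_n(x,\e)$ be the corresponding open balls. We
metrize $\PP(M)$ by
\[
W(\Q,\Q')=\sup\{\langle f,\Q\rangle-\langle f,\Q'\rangle: f\text{ is $1$-Lipschitz}\},
\]
so that $W(\mu_n^x,\mu_n^y)\le\bar d_n(x,y)$. Intervals of times consist of
integers, and $H_2(p)=-p\log p-(1-p)\log(1-p)$. The set $\KK$ is closed, by a
diagonal argument, and contains all ergodic measures, by Birkhoff's theorem.

The first two conditions below come from~\cite{CJPS17}.
\begin{description}
\item[(USCE)] \emph{The topological entropy is finite and $h$ is upper
semicontinuous on $\PP_\varphi(M)$.}
\item[(PAP)] \emph{Each $M_n$ is finite, and $n^{-1}\log Z_n(V)\to\fp(V)$ for
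all $V\in C(M)$.}
\item[(PAP$^+$)] \emph{Each $M_n$ is finite, and
$\limsup_n n^{-1}\log Z_n(V)\le\fp(V)$ for all $V\in C(M)$.}
\end{description}
Expansive maps satisfy \hy{USCE} \cite[Theorem~2.8]{CJPS17}. They also satisfy
\hy{PAP$^+$}, because the $d_n$-distance between distinct points of $M_n$
exceeds the expansivity constant.

A \emph{Dini function} is a non-increasing function
$\delta:(0,\infty)\to(0,\infty)$ with $\int_1^\infty\delta(s)\,\dd s/s<\infty$.
Comparison with the integral gives
\begin{equation}\label{dini}
\lim_{L\to\infty}\sum_{j\ge0}\delta(\lambda^jL)=0\qquad\text{for every }\lambda>1.
\end{equation}
We use three more closing conditions.
\begin{description}
\item[(DC)] \emph{There is a compatible metric $d$ with the following property.
For every $\eta\in(0,1/2)$ there is a Dini function $\delta$ such that, for all
large $n$, each $x\in M$ admits $y\in M_n$ with}
\begin{equation}\label{dc}
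\frac1n\sum_{0\le t<(1-\eta)n}d(\varphi^tx,\varphi^ty)\le\delta(n).
\end{equation}
\item[(UDC)] \emph{The same holds with the left-hand side of~\eqref{dc} replaced
by the largest term of the sum.}
\item[(MC)] $\sup_{x\in M}\inf_{y\in M_n}\bar d_n(x,y)\to0$ \emph{as}
$n\to\infty$.
\end{description}
Two compatible metrics satisfy $d\le\e+C_\e d'$ for every $\e>0$. Thus \hy{MC}
does not depend on the metric, and
\hy{UDC}$\Rightarrow$\hy{DC}$\Rightarrow$\hy{MC}. Condition \hy{DC} allows
mistakes anywhere along the segment. For instance, a subshift satisfies it if
each word of length $n$ becomes the period of a point after changing
$O(n/\log^2n)$ letters.

\subsection{Packing}

Fix $k\ge2$. A vector $a\in\Z^k$ is an \emph{$(L,N)$-arrangement} if the
intervals $[a_i,a_i+L)$ are pairwise disjoint subsets of $[0,N)$, in any order.
Write $\varphi^ay=(\varphi^{a_1}y,\dots,\varphi^{a_k}y)$. For $X=(x_i)$ and
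$X'=(x_i')$ in $M^k$, put
\begin{gather*}
D_L(X,X')=\frac1k\sum_{i=1}^k\bar d_L(x_i,x_i'),\\
c_L(X)=\min\bigl\{D_L(X,\varphi^by):y\in M,\ b\text{ an $(L,(k+1)L)$-arrangement}\bigr\}.
\end{gather*}
The function $c_L:M^k\to[0,1]$ is $1$-Lipschitz for $D_L$, hence continuous.

\begin{definition}
A measure $\Q\in\PP_\varphi(M)$ is \textup{packable} if
$\lim_{L\to\infty}\int c_L\,\dd\Q^{\otimes k}=0$ for every $k\ge2$.
\end{definition}

This notion, too, is independent of the metric. Our substitute for specification
is:
\begin{description}
\item[(P)] \emph{Every attainable measure is packable.}
\end{description}

\section{Periodic Orbits Fluctuation Principle}\label{s:per}

\subsection{LDP for empirical measures}

\begin{theorem}\label{thm:per}
Assume \hy{USCE}, \hy{PAP$^+$}, \hy{MC} and \hy{P}. For every $G\in C(M)$, the
measures $\mu_n^x$ obey the LDP under~\eqref{ens} with rate
function~\eqref{rate}.
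\end{theorem}

This is proved in Section~\ref{s:main}. Together with Theorem~\ref{thm:pack}(1)
and~(2), it gives:

\begin{corollary}\label{cor:per}
The conclusion of Theorem~\ref{thm:per} holds under \hy{USCE}, \hy{PAP$^+$} and
\hy{DC}. If $\varphi$ is expansive or $M$ is totally disconnected, \hy{DC} may
be replaced by \hy{WPS}.
\end{corollary}

This contains the LDP of Theorems~A and~C(2). Each periodic orbit measure is
attainable, and under \hy{MC} each attainable measure is a limit of such
measures. The assertion on transitive maps in Theorem~A is part of
Theorem~\ref{thm:pack}(3).

\subsection{Fluctuation Theorem and Fluctuation Relations}

The remaining assertions follow as in \cite[Section~3.2]{CJPS17}. The only new
point is the symmetry of $\KK$.

\begin{proposition}\label{prop:fr}
Suppose that $\mu_n^x$ obeys the LDP with rate function~\eqref{rate} under some
sequence of laws. Then the FT and FR hold under these laws for every symmetry
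$\theta$.
\end{proposition}

\begin{proof}
Since $n^{-1}S_n\sigma(x)=\langle\sigma,\mu_n^x\rangle$, the FT follows from the
contraction principle. The image of $\mu_n^x$ under $\theta$ is
$\mu_n^{\theta x}$ in the commuting case and $\mu_n^{\theta\varphi^{n-1}x}$ for
a reversal. Hence $\Q\in\KK$ if and only if $\widehat\Q\in\KK$. For such $\Q$ we
have $h(\widehat\Q)=h(\Q)$, because $\theta$ conjugates $\varphi$ to
$\varphi^{\pm1}$, and
$\langle G,\widehat\Q\rangle=\langle G,\Q\rangle-\langle\sigma,\Q\rangle$. This
is the first relation; off $\KK$ both of its sides are infinite. Finally
$\langle\sigma,\widehat\Q\rangle=-\langle\sigma,\Q\rangle$, so that
$I(-s)=\inf\{\I(\widehat\Q):\langle\sigma,\Q\rangle=s\}=I(s)+s$.
\end{proof}

\section{Weak Gibbs measures}\label{s:wg}

\begin{definition}\label{def:wg}
A measure $\IP\in\PP(M)$, not necessarily invariant, is \textup{weak Gibbs} for
$G\in C(M)$ if there are constants $K_n(\e)\ge1$ with
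$\lim_{\e\downarrow0}\limsup_n n^{-1}\log K_n(\e)=0$ and
\[
K_n(\e)^{-1}\le\IP(B_n(x,\e))\,\ee^{n\fp(G)-S_nG(x)}\le K_n(\e)
\qquad(x\in M,\ n\ge1,\ \e>0).
\]
\end{definition}

These inequalities require $\fp(G)$, and hence the topological entropy, to be
finite.

\begin{lemma}\label{lem:usc}
If some continuous potential has a weak Gibbs measure, then $\varphi$ is
asymptotically $h$-expansive. In particular, \hy{USCE} holds.
\end{lemma}

\begin{proof}
For $0<\gamma<\e$, let $N_n(\gamma,\e)$ be the largest cardinality of a set $E$
which lies in some ball $B_n(x,\e)$ and has mutual $d_n$-distances at least
$2\gamma$. The balls $B_n(y,\gamma)$, $y\in E$, are disjoint subsets of
$B_n(x,2\e)$. Moreover $|S_nG(y)-S_nG(x)|\le n\omega(\e)$, where $\omega$ is the
modulus of continuity of $G$. Comparing measures, we get
$N_n(\gamma,\e)\le K_n(\gamma)K_n(2\e)\ee^{n\omega(\e)}$. Therefore
\[
\lim_{\e\downarrow0}\lim_{\gamma\downarrow0}\limsup_{n\to\infty}
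\frac1n\log N_n(\gamma,\e)=0.
\]
Thus the tail entropy vanishes, which is asymptotic $h$-expansiveness.
Misiurewicz~\cite{Mis76} proved that this property implies upper semicontinuity
of $h$.
\end{proof}

\begin{theorem}\label{thm:wg}
Assume \hy{P}, and let $\IP$ be weak Gibbs for $G\in C(M)$. Then $\mu_n^x$ obeys
the LDP under $\IP$ with rate function~\eqref{rate}.
\end{theorem}

The proof is in Section~\ref{s:main}. Theorem~B follows from this result,
Theorem~\ref{thm:pack} and Proposition~\ref{prop:fr}.

\section{Large deviation principles}\label{s:ldp}

\subsection{Main result and applications}\label{s:main}

As in~\cite{CJPS17}, one statement serves both ensembles. Let $\fp(G)<\infty$,
and consider the following properties of a sequence $\Lambda_n$ of finite Borel
measures on $M$.
\begin{description}
\item[(C1)] For every $V\in C(M)$,
\[
\limsup_{n\to\infty}\frac1n\log\int\ee^{S_nV}\dd\Lambda_n\le\fp(G+V)-\fp(G).
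\]
\item[(C2)] For every $\rho>0$,
\[
\liminf_{n\to\infty}\inf_{x\in M}\frac1n
\bigl(\log\Lambda_n(\bar B_n(x,\rho))-S_nG(x)\bigr)\ge-\fp(G).
\]
\end{description}

\begin{theorem}\label{thm:main}
\begin{enumerate}[\upshape(1)]
\item Under \hy{USCE} and \hy{C1}, the function $\I$ is lower semicontinuous
and, for closed $F\subset\PP(M)$,
\[
\limsup_{n\to\infty}n^{-1}\log\Lambda_n\{\mu_n^x\in F\}\le-\inf_F\I.
\]
\item Under \hy{P} and \hy{C2}, for open $O\subset\PP(M)$,
\[
\liminf_{n\to\infty}n^{-1}\log\Lambda_n\{\mu_n^x\in O\}\ge-\inf_O\I.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
Let $\Lambda_n=\ee^{-n\fp(G)}Z_n(G)\IP_n$. Then \hy{C1} is \hy{PAP$^+$}. By
\hy{MC}, each $x$ admits $y\in M_n$ with $\bar d_n(x,y)=o(1)$, and hence
$S_nG(y)=S_nG(x)+o(n)$, uniformly in $x$. This gives \hy{C2}. Since $\KK$
contains the ergodic measures, the variational principle yields $\inf\I=0$.
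Theorem~\ref{thm:main} with $F=O=\PP(M)$ now shows that
$\Lambda_n(M)=\ee^{o(n)}$. Both bounds therefore pass from $\Lambda_n$ to
$\IP_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wg}]
Let $\Lambda_n=\IP$. Lemma~\ref{lem:usc} gives \hy{USCE}. For \hy{C2}, use
$B_n(x,\e)\subset\bar B_n(x,\rho)$ for $\e\le\rho$, and let $\e\downarrow0$. If
the balls $B_n(x,\e)$, $x\in E$, cover $M$, and $\omega$ is the modulus of
continuity of $V$, then
\[
\int\ee^{S_nV}\dd\IP\le K_n(\e)\,\ee^{n\omega(\e)-n\fp(G)}\sum_{x\in E}\ee^{S_n(G+V)(x)}.
\]
The definition of pressure by spanning sets gives \hy{C1}.
\end{proof}

\subsection{Proof of the LDP for empirical measures}

\paragraph{Step 1: upper bound.}
This is the usual argument (cf.~\cite{Kif90}), localized to $\KK$. Lower
semicontinuity follows from \hy{USCE}, since $\KK$ is closed. Let $a<\inf_F\I$.
By compactness, it suffices to find for each $\Q\in F$ a neighborhood $U$ with
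\[
\limsup_{n\to\infty}n^{-1}\log\Lambda_n\{\mu_n^x\in U\}\le-a.
\]
If $\Q\notin\KK$, the event is empty for small $U$ and large $n$. If $\Q\in\KK$,
we use the formula $h(\Q)=\inf_{V\in C(M)}(\fp(V)-\langle V,\Q\rangle)$, valid
under \hy{USCE} \cite[Theorem~9.12]{Wal82}. It provides $V$ such that
$\langle V,\Q\rangle>a+\fp(G+V)-\fp(G)$. Let $U$ be the set of all measures
satisfying this inequality, and apply Chebyshev's inequality and \hy{C1}.

\paragraph{Step 2: lower bound.}
Lower bounds by gluing typical segments go back to \cite{FO88,You90,EKW94}, and
sets separated in the mean are used in~\cite{PS05}. Since packing is available
only for most $k$-tuples, we sample the segments independently from $\Q$ itself
and count them with Fano's inequality.

\begin{proposition}\label{prop:count}
Let $\Q$ be packable, let $O$ be a neighborhood of $\Q$, and let $h_0<h(\Q)$.
There is $\rho>0$ such that, for all large $n$, the set $\{x:\mu_n^x\in O\}$
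contains at least $\ee^{nh_0}$ points with mutual $\bar d_n$-distances at least
$\rho$. In particular, $\Q\in\KK$.
\end{proposition}

\begin{proof}
\emph{Parameters.} Let $O$ contain the open ball of radius $3\e$ about $\Q$.
Choose a finite Borel partition $\xi$ whose atoms have $\Q$-null boundaries,
with $h(\Q,\xi)>h_0$. The function $\psi(p)=H_2(p)+p\log|\xi|$ is concave on
$[0,1]$ and increasing on $[0,1/2]$. Choose $\beta\in(0,1/12)$ with
\[
h_1:=h(\Q,\xi)-\psi(6\beta)>h_0.
\]
Let $\Delta$ be the set of points at distance less than $\gamma$ from an atom
other than their own, where $\gamma>0$ is so small that $\Q(\Delta)<\beta$. Put
$\rho=\min(\beta\gamma,\e)$.

Let $X=(x_1,\dots,x_k)$ have law $\Q^{\otimes k}$, and put
$\nu_L=k^{-1}\sum_i\mu_L^{x_i}$. For $1$-Lipschitz $f$, the variable
$\langle f,\nu_L\rangle$ has mean $\langle f,\Q\rangle$ and variance at most
$1/k$. Modulo constants, these $f$ form a compact subset of $C(M)$. By
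Chebyshev's inequality we can thus fix $k\ge2$ such that
\[
\frac1k<\e,\qquad \frac{k}{k+1}h_1>h_0,\qquad
\Pr\{W(\nu_L,\Q)\ge\e\}\le\beta\quad\text{for all }L.
\]
Given $n$, let $L=\lfloor n/(k+1)\rfloor$. For large $n$ we have
$kL/n\ge\max(1/2,1-\e)$.

\emph{Coding.} Let $E_n$ be a maximal subset of $\{x:\mu_n^x\in O\}$ with mutual
$\bar d_n$-distances at least $\rho$. It is finite by compactness. Call $X$
\emph{good} if $W(\nu_L,\Q)<\e$ and $c_L(X)<\rho$. As $\Q$ is packable, this has
probability at least $1-2\beta$ for large $n$. If $X$ is good and $(y,b)$
realizes $c_L(X)$, then
\[
W(\mu_n^y,\Q)\le(1-kL/n)+c_L(X)+W(\nu_L,\Q)<3\e.
\]
Hence $\bar d_n(y,z)<\rho$ for some $z\in E_n$. Since the intervals of $b$ are
disjoint and $n\le2kL$,
\begin{equation}\label{code}
D_L(X,\varphi^bz)<3\rho.
\end{equation}
Enumerate the finite set $E_n\times[0,n)^k$. Let $\zeta(X)=(z,b)$ be its first
element satisfying~\eqref{code}, or its first element if there is no such pair.

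\emph{Counting.} For $1\le i\le k$ and $0\le t<L$, let $A_{i,t}$ be the atom of
$\xi$ containing $\varphi^tx_i$. Knowing $\zeta$, guess that $A_{i,t}$ is the
atom containing $\varphi^{b_i+t}z$. The guess can be wrong only if $X$ is not
good, or $\varphi^tx_i\in\Delta$, or $X$ is good and
$d(\varphi^tx_i,\varphi^{b_i+t}z)\ge\gamma$. By~\eqref{code}, the error
probabilities $p_{i,t}$ have average at most
$2\beta+\beta+3\rho/\gamma\le6\beta$. Fano's inequality bounds the Shannon
entropy $H(A_{i,t}\mid\zeta)$ by $\psi(p_{i,t})$. Using the independence of the
$x_i$, we obtain
\[
kL\,h(\Q,\xi)\le kH_\Q\Bigl(\bigvee_{t=0}^{L-1}\varphi^{-t}\xi\Bigr)
=H\bigl((A_{i,t})_{i,t}\bigr)\le\log|E_n|+k\log n+kL\,\psi(6\beta).
\]
Thus $\liminf_n n^{-1}\log|E_n|\ge kh_1/(k+1)>h_0$.
\end{proof}

Now let $\Q\in O\cap\KK$ and $\eta>0$. Choose $\e>0$ such that the ball of
radius $2\e$ about $\Q$ lies in $O$, and
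$\langle G,\cdot\rangle>\langle G,\Q\rangle-\eta$ on this ball. Apply
Proposition~\ref{prop:count} to the ball of radius $\e$, with $h_0=h(\Q)-\eta$.
The $\bar d_n$-balls of radius $\min(\e,\rho/2)$ about the resulting points are
disjoint and lie in $\{x:\mu_n^x\in O\}$. By \hy{C2},
\[
\liminf_{n\to\infty}n^{-1}\log\Lambda_n\{\mu_n^x\in O\}
\ge h(\Q)+\langle G,\Q\rangle-\fp(G)-2\eta=-\I(\Q)-2\eta.
\]
This proves Theorem~\ref{thm:main}.\qed

\section{Conditions for packing}\label{s:pack}

Call $\Q\in\PP_\varphi(M)$ \emph{admissible} if, given finitely many open sets
of positive $\Q$-measure, some forward orbit meets all of them. We call
$\varphi$ \emph{transitive} if for all non-empty open $U,V$ there is $t\ge0$
with $U\cap\varphi^{-t}V\ne\varnothing$. The \emph{shadowing property} means
that for each $\e>0$ there is $\gamma>0$ such that every finite sequence $(z_t)$
with $d(\varphi z_t,z_{t+1})<\gamma$ stays within $\e$ of a true orbit.

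\begin{theorem}\label{thm:pack}
\begin{enumerate}[\upshape(1)]
\item \hy{DC} implies \hy{P}.
\item If $\varphi$ is expansive or $M$ is totally disconnected, then \hy{WPS}
implies \hy{UDC}.
\item Under \hy{UDC} or the shadowing property, the attainable, admissible and
packable measures coincide. If moreover $\varphi$ is transitive, then
$\KK=\PP_\varphi(M)$.
\item Under specification or the approximate product property, every invariant
measure is packable.
\item \hy{P} passes to topological factors.
\end{enumerate}
\end{theorem}

The proof rests on the following shortening lemma.

\begin{lemma}\label{lem:short}
Assume \hy{DC}, and use the metric it provides. Fix $k\ge2$, put
$\eta=1/(2k(k+1))$, and let $\delta$ be the corresponding Dini function. If $L$
is large, then for all $x\in M$, all $N$ and all $(L,N)$-arrangements $a$,
\begin{equation}\label{short1}
c_L(\varphi^ax)\le4(k+1)\frac NL\,\delta(L).
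\end{equation}
If the metric and $\delta$ are those of \hy{UDC}, then also
\begin{equation}\label{short2}
c_L(\varphi^ax)\le\sum_{j\ge0}\delta\bigl((1-\eta)^{-j}L\bigr).
\end{equation}
\end{lemma}

\begin{proof}
If $N\le(k+1)L$, then $c_L(\varphi^ax)=0$. Suppose that $N>(k+1)L$. Put
$n=\lceil N/(1-\eta)\rceil\le2N$, and take $y\in M_n$ as in~\eqref{dc}. Regard
the intervals $[a_i,a_i+L)$ as arcs of $\Z/n\Z$. The $k$ gaps between them have
total length $n-kL\ge n/(k+1)$, so one gap has length at least $2\eta n$. Let
$a_*$ be the starting point of the arc that follows this gap. Put
$x'=\varphi^{a_*}y$, and let $a_i'\in[0,n)$ be congruent to $a_i-a_*$ modulo
$n$. Then $\varphi^{a'}x'=\varphi^ay$, and $a'$ is an $(L,N')$-arrangement with
\[
N'\le(1-2\eta)n\le(1-\eta)N.
\]
The last inequality holds for large $L$ because $1-2\eta<(1-\eta)^2$.
By~\eqref{dc},
\[
D_L(\varphi^ax,\varphi^{a'}x')\le\frac{n\delta(n)}{kL}\le\frac{2N}{kL}\delta(L).
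\]
Under \hy{UDC} this distance is also at most $\delta(N)$.

Repeat the operation until the length is at most $(k+1)L$. Let
$N=N_0>\dots>N_s>(k+1)L$ be the lengths to which it has been applied. By the
triangle inequality, $c_L(\varphi^ax)$ is at most the sum of the errors. Since
$\sum_jN_j\le N/\eta$, we get~\eqref{short1}. Since
$N_{s-j}\ge(1-\eta)^{-j}L$, we get~\eqref{short2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
\emph{Part (1).} The bound~\eqref{short1} is useful only when $N/L$ is bounded,
because the mistakes may concentrate on the marked segments. We therefore start
with very long segments and halve them at random.

Fix $k$, let $L$ be large, and put $C=8(k+1)^2$. Given $X\in M^k$, let $(y,b)$
realize $c_{2L}(X)$. For $e\in\{0,1\}^k$ put $X^e=(\varphi^{e_iL}x_i)_i$. The
vector $b+eL$ is an $(L,2(k+1)L)$-arrangement, so~\eqref{short1} gives
\[
c_L(X^e)\le D_L(X^e,\varphi^{b+eL}y)+C\delta(L).
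\]
The average over $e$ of the first term on the right is exactly $c_{2L}(X)$.
Iterating, we find that if $s_1,\dots,s_k$ are independent and uniform in
$[0,2^J)$, then
\begin{equation}\label{halve}
\mathbb E\,c_L\bigl((\varphi^{s_iL}x_i)_i\bigr)\le c_{2^JL}(X)+C\sum_{j\ge0}\delta(2^jL).
\end{equation}

Fix $\e\in(0,1)$. For $z\in M$ and $N\ge L/\e$, choose $J\ge0$ such that
$L'=2^JL$ satisfies $\e N/2<L'\le\e N$. Let $a_1,\dots,a_k$ be uniform in
$[0,N)$, independent of each other and of the $s_i$. With probability at least
$1-k^2\e$, the vector $a$ is an $(L',2N)$-arrangement. By~\eqref{short1},
\[
\mathbb E\,c_{L'}(\varphi^az)\le k^2\e+16(k+1)\e^{-1}\delta(\e N/2).
\]
The law of $a_i+s_iL$ is within $\e$ of that of $a_i$ in total variation.
Applying~\eqref{halve} to $X=\varphi^az$, we get
\[
\int c_L\,\dd(\mu_N^z)^{\otimes k}\le(k+k^2)\e+16(k+1)\e^{-1}\delta(\e N/2)
+C\sum_{j\ge0}\delta(2^jL).
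\]
Given $\Q\in\KK$, let $\mu_N^z\to\Q$ along a sequence with $N\to\infty$, and
then let $\e\downarrow0$. As $c_L$ is continuous,
$\int c_L\,\dd\Q^{\otimes k}\le C\sum_j\delta(2^jL)$. This tends to $0$
by~\eqref{dini}.

\smallskip
\emph{Part (2).} Let $\varphi$ be expansive with constant $r$. We pass to an
adapted metric, in the manner of Reddy~\cite{Red82} and Fathi~\cite{Fat89}.
Times range over $\Z$ for a homeomorphism and over $\Z_+$ in the forward
expansive case. By compactness there is $R\ge1$ such that $d(x,y)\le r/3$
whenever $d(\varphi^tx,\varphi^ty)\le r$ for $|t|\le R$. Put $U_0=M\times M$ and
\[
U_j=\{(x,y):d(\varphi^tx,\varphi^ty)\le r\text{ for }|t|\le jR\},\qquad j\ge1.
\]
These are closed symmetric neighborhoods of the diagonal which decrease to it,
and $U_{j+1}\circ U_{j+1}\circ U_{j+1}\subset U_j$. For such a sequence, the
metrization lemma \cite[Chapter~6, Lemma~12]{Kel55} yields a compatible metric
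$d'$ with $U_j\subset\{d'<2^{-j}\}\subset U_{j-1}$ for $j\ge1$.

Let $j=\lceil\log_2n\rceil$. Apply \hy{WPS}, with parameters $r$ and $\eta/2$,
to $x$. For a homeomorphism, apply it to $\varphi^{-jR}x$ instead, and advance
the periodic point by $jR$ steps. Once $2jR\le\eta n/2$, we obtain $y\in M_n$
with $d'(\varphi^tx,\varphi^ty)<1/n$ for $0\le t<(1-\eta)n$. This is \hy{UDC}.

If $M$ is totally disconnected, take successively finer finite clopen partitions
$\xi_0=\{M\},\xi_1,\dots$ with mesh tending to $0$. By \hy{WPS} there are
$n_1<n_2<\cdots$ such that, for $n\ge n_j$, every point has the same
$\xi_j$-itinerary as some point of $M_n$ at the times $0\le t<(1-1/j)n$. For
$x\ne y$ put $d'(x,y)=1/n_{j+1}$, where $j$ is the last index for which $x$ and
$y$ share an atom of $\xi_j$. This is a compatible ultrametric, in which the
closing error is again less than $1/n$.

\smallskip
\emph{Part (3).} Packable measures are attainable by
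Proposition~\ref{prop:count}. Attainable measures are admissible: if
$\mu_{n_j}^{x_j}\to\Q$, and $U$ is open with $\Q(U)>0$, then the orbit of $x_j$
meets $U$ for all large $j$. For a transitive map, induction shows that any
finite family of non-empty open sets is met by one orbit, so all invariant
measures are admissible.

It remains to show that an admissible $\Q$ is packable. Let $X\in(\supp\Q)^k$
and $\gamma>0$. The set of points whose forward orbit visits $B_L(x_i,\gamma)$
at least $2kL$ times is open, and has positive measure by Poincar\'e recurrence.
Some orbit, say that of $x$, meets all $k$ of these sets. Choosing visit times
one after the other at mutual distances at least $L$, we find an
$(L,N)$-arrangement $a$, for some $N$, with $D_L(X,\varphi^ax)<\gamma$. Hence
\[
c_L(X)\le c_L^*:=\sup\{c_L(\varphi^ax):x\in M,\ N\ge1,\ a\text{ an $(L,N)$-arrangement}\}.
\]
Under \hy{UDC}, $c_L^*\to0$ by~\eqref{short2} and~\eqref{dini}.

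Under shadowing, take $\gamma$ corresponding to a given $\e$, and partition $M$
into $R$ cells of diameter less than $\gamma$. Any orbit piece $z_0,\dots,z_T$
can be shortened as follows. Put $t_0=0$ and, while $t_j<T$, let $t_{j+1}$ be
the last $t\le T$ for which $z_t$ lies in the cell of $z_{t_j+1}$. The points
$z_{t_1},z_{t_2},\dots$ lie in distinct cells, so $(z_{t_j})$ is a
$\gamma$-pseudo-orbit from $z_0$ to $z_T$ with at most $R$ steps. Doing this
between consecutive marked segments gives a $\gamma$-pseudo-orbit of length at
most $kL+kR$ which contains all of them. Thus $c_L^*\le\e$ for $L\ge kR$.

\smallskip
\emph{Part (4).} The approximate product property~\cite{PS05} says the
following. For $\e>0$ and large $L$, any points $x_1,x_2,\dots$ admit $y\in M$
and times $b_1=0,b_2,\dots$ with $L\le b_{i+1}-b_i\le(1+\e)L$ such that, for
each $i$, the inequality $d(\varphi^{b_i+t}y,\varphi^tx_i)>\e$ holds for at most
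$\e L$ times $t\in[0,L)$. For $\e\le1/k$ this gives $c_L\le2\e$. Specification,
in the form (S) of~\cite{CJPS17}, gives the same for points of $\supp\Q$, with
$b_{i+1}-b_i-L$ depending only on $\e$. Here one uses
$\varphi(\supp\Q)=\supp\Q$ to choose preimages of the $x_i$.

\smallskip
\emph{Part (5).} Let $\pi:M'\to M$ be a factor map and
$\Q=\lim\mu_{n_j}^{x_j}$. Lifting the $x_j$ and passing to a subsequence, we
find an attainable measure on $M'$ that projects to $\Q$. Uniform continuity of
$\pi$ gives $c_L(\pi X')\le\e+C_\e c_L(X')$ for every $\e>0$, with $C_\e$
independent of $L$. So the projection of a packable measure is packable.
\end{proof}

\section{Optimality of the hypotheses}\label{s:opt}

We use the alphabet $\{-1,0,1\}$, the full shifts $X_+=\{0,1\}^\Z$ and
$X_-=\{0,-1\}^\Z$, and the reversal $(\theta x)_t=-x_{-t}$. Sequence spaces
carry the metric $2^{-\min\{|t|:x_t\ne x'_t\}}$, and $w^\infty$ is the two-sided
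periodic repetition of a word $w$. The \emph{core} of a word is what remains
after deleting the zeros at both ends. A word is \emph{mixed} if it contains
both $1$ and $-1$.

Put $\Lambda_n=Z_n(G)\IP_n$. If $n^{-1}\log Z_n(G)$ converges, the FT implies,
for every $\eta>0$,
\begin{equation}\label{test}
\limsup_{n\to\infty}\frac1n\log\Lambda_n\{S_n\sigma=0\}
\le\liminf_{n\to\infty}\frac1n\log\Lambda_n\{|S_n\sigma|<\eta n\}.
\end{equation}
Both counterexamples violate~\eqref{test}, and both use two elementary counts.
There are $\binom{2L}{L}$ words with sum zero of the form
\begin{equation}\label{words}
u\,0^r\,v\,0^r,\qquad u\in\{0,1\}^L,\quad v\in\{0,-1\}^L.
\end{equation}
For $\eta<1/2$, at most $2\ee^{nH_2(\eta)}$ unmixed words of length $n$ have a
sum of modulus less than $\eta n$.

\subsection{The closing time}

Let $g:\Z_+\to\Z_+$ be non-decreasing, with $g(n)\le n/4$. The \emph{period}
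$p(w)\le|w|$ of a word $w$ is the least $p\ge1$ such that $w_{t+p}=w_t$ whenever
both are defined. Let $X_g$ consist of the sequences in which every mixed word
$w$ with non-zero end letters contains $g(p(w))$ consecutive zeros. This is a
$\theta$-invariant subshift containing $X_+\cup X_-$.

\begin{lemma}\label{lem:Xg}
\begin{enumerate}[\upshape(1)]
\item Let $u_1,\dots,u_s$ be words of $X_g$. If $w=u_10^r\cdots u_s0^r$ and
$r\ge g(|w|)$, then $w^\infty\in X_g$. In particular, $X_g$ is mixing and closes
with gap $g(n)$.
\item If $\sum_ng(n)/n^2=\infty$, then every ergodic measure of positive entropy
on $X_g$ is carried by $X_+$ or $X_-$. In particular, the topological entropy of
$X_g$ is $\log2$.
\end{enumerate}
\end{lemma}

The series in~(2) also appears, for gluing gaps, in the work~\cite{GH19} on
computability of entropy.

\begin{proof}
(1) A subword of $w^\infty$ with non-zero end letters either lies in one copy of
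some $u_i$, or contains $0^r$ and has period at most $|w|$. For closing take
$s=1$. For mixing take $s=2$ and any large $r$.

(2) Suppose that $\Q$ is ergodic, has positive entropy, and charges both
non-zero letters. Choose $c\in(0,1)$ with $c\log3<h(\Q)$. At most
$(N+1)^33^{cN}$ words of length $N$ have a core of period less than $cN$. By the
ergodic and Shannon--McMillan--Breiman theorems, the core of
$x_0\cdots x_{N-1}$ is therefore mixed and of period at least $cN$, with
probability tending to $1$. For $N=\lceil n/c\rceil$, such a core contains a
non-zero letter followed by $g(n)$ zeros. Put
\[
q_l=\Q\{x_0\ne0,\ x_1=\dots=x_l=0\}.
\]
Then $Nq_{g(n)}\ge1/2$, and hence $q_{g(n)}\ge c/(4n)$, for all $n\ge n_0$. The
sequence $q_l$ is non-increasing. Its sum is at most $1$, since $q_l$ is also
the probability that the last non-zero letter up to time $0$ is at time $-l$.
Thus
\[
1\ge\sum_{n\ge n_0}\bigl(g(n)-g(n-1)\bigr)q_{g(n)}
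\ge\frac c4\sum_{n\ge n_0}\frac{g(n)-g(n-1)}n.
\]
Summation by parts shows that the last series diverges, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~C(1)]
If $m_n=o(n)$, then \hy{WPS} holds and Theorem~A applies. Otherwise, choose
$c\in(0,1/4]$ and $n_1<n_2<\cdots$ with $m_{n_j}\ge cn_j$ and
$n_{j+1}/n_j\to\infty$. Put $g(n)=\lfloor cn_j\rfloor$ for $n_j\le n<n_{j+1}$,
and $g(n)=0$ for $n<n_1$. Then $g(n)\le m_n$ and $\sum g(n)/n^2=\infty$, and
$X_g$ is mixing and closes with gap $m_n$.

Take $G(x)=x_0/2$, so that $\sigma(x)=x_0$. By Lemma~\ref{lem:Xg}(2) and the
variational principle, $\fp(G)=\log(1+\sqrt\ee)$. The periodic points of $X_+$
give $Z_n(G)\ge(1+\sqrt\ee)^n$. With \hy{PAP$^+$}, this shows that
$n^{-1}\log Z_n(G)$ converges.

If $n$ is the largest even integer below $n_{j+1}$, then $g(n)=o(n)$. The
words~\eqref{words} with $r=g(n)$ and $L=n/2-r$ show that the left-hand side
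of~\eqref{test} is at least $\log2$.

Now let $n=4n_j$. A word of $X_g$ of length $n$ is unmixed, or has a core of
period less than $n/4$, or contains $\lfloor cn_j\rfloor$ consecutive zeros. As
the topological entropy is $\log2$, there are at most $2^{(1-c/4)n+o(n)}$ words
of the last kind. The right-hand side of~\eqref{test} is therefore at most
\[
\frac\eta2+\max\Bigl\{H_2(\eta),\ \frac{\log3}4,\ \Bigl(1-\frac c4\Bigr)\log2\Bigr\}.
\]
For small $\eta$ this is less than $\log2$.
\end{proof}

\begin{example}[The LDP without entropy density]\label{ex:dense}
Let $g(n)=\lfloor n/(4\log(n+2))\rfloor$. Then $X_g$ is mixing and satisfies
\hy{WPS}, so Theorems~A and~B apply with $\KK=\PP_\varphi(X_g)$. Let $\Q_*$ be
the average of the uniform Bernoulli measures on $X_+$ and $X_-$. Its entropy is
$\log2$, whereas by Lemma~\ref{lem:Xg}(2) all ergodic measures near $\Q_*$ have
entropy zero. For $G=0$, the rate function thus vanishes at $\Q_*$ and equals
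$\log2$ at all nearby ergodic measures.

Theorem~B is not vacuous here, since $G=0$ has a weak Gibbs measure. Let $\LL_N$
be the set of words of $X_g$ of length $N$, and put
$A_N=\max_{0\le l\le N}2^{-l}|\LL_l|=\ee^{o(N)}$. For $u\in\LL_N$, let
$\lambda_u$ be the law of the following random sequence. It equals $u$ on
$[0,N)$. It vanishes at negative times and on the intervals
$[2^jN,2^jN+g(2^{j+1}N))$, $j\ge0$. Its other entries are independent and
uniform in $\{0,1\}$. This sequence lies in $X_g$: a mixed word with non-zero
end letters that ends in $[2^jN,2^{j+1}N)$ starts in $u$, and so contains the
$j$th prescribed run of zeros. Put
\[
\lambda=\sum_{N\ge1}\frac{2^{-N}}{N^2A_N}\sum_{u\in\LL_N}\lambda_u .
\]
Let $[v]$ be the cylinder of $v\in\LL_n$ over $[0,n)$. The term $N=n$ gives
$\lambda[v]\ge2^{-n-o(n)}$. Each term with $N\ge n$ contributes at most
$2^{-n}/N^2$. Each term with $N<n$ contributes at most $2^{-n+z_n}/N^2$, where
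$z_n=\sum_{i\ge0}g(\lfloor2^{1-i}n\rfloor)=o(n)$ bounds the number of prescribed
zeros in $[N,n)$. Thus $\lambda[v]=2^{-n+o(n)}$ uniformly in $v$. Also
$\lambda(\varphi^{-R}[v])\le3^R\max_{v'\in\LL_n}\lambda[v']$. Bowen balls of a
fixed radius $\e\le1$ are cylinders over $[-R,n+R)$ with $R$ fixed. It follows
that the normalization of $\sum_{R\ge0}4^{-R}\lambda\circ\varphi^{-R}$ is weak
Gibbs for $G=0$.
\end{example}

\subsection{The closing precision}

We construct the counterexample of Theorem~C(2). Each orbit carries a conserved
real label, which the closing operation may change slightly. Over many scales
these changes add up to a drift of order one.

\paragraph{The system.}
Put $r_j=2^j$ and $\ell_j=j2^j$. A \emph{$j$-cluster} is a word with non-zero
end letters that does not contain $r_j$ consecutive zeros. For a word $w$ of
length $\ell_j$, let $X^j_w$ be the subshift of sequences all of whose
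$j$-clusters are unmixed subwords of $w$. Put
\[
X^j=X_+\cup X_-\cup\bigcup_{|w|=\ell_j}X_w^j,\qquad X^\infty=X_+\cup X_-.
\]
These subshifts are $\theta$-invariant. A word $u$ of $X^j$ has the following
properties.
\begin{enumerate}[(a)]
\item If $|u|\le r_j$, then $u$ is unmixed.
\item If $r\ge r_j$, then $(u0^r)^\infty\in X^j$.
\item If $i\le j$, $|u|\le\ell_i$ and $r\ge r_i$, then $(u0^r)^\infty\in X^i$.
\end{enumerate}
Indeed, in~(a) the core of $u$ is empty or a $j$-cluster. In~(b) and~(c) all
clusters lie in a copy of $u$. In~(c) one takes $w=u0^{\ell_i-|u|}$ and notes
that $i$-clusters are $j$-clusters.

An auxiliary factor will keep the sets $M_n$ finite. Let
$Y_\infty\subset\{0,1\}^\Z$ be the Fibonacci subshift. It is Sturmian, so it has
$j+1$ words of length $j$, its language is closed under reversal, and all powers
of its shift are minimal; see \cite[Chapter~2]{Lot02} for background. It
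contains no fourth power~\cite{Kar83}. Let $Y_j$ be the subshift of finite type
defined by the words of length $j+1$ of $Y_\infty$. The $Y_j$ decrease to
$Y_\infty$, their entropies tend to $0$, and $Y_j$ has no $n$-periodic point if
$j\ge4n$. The graph presenting $Y_j$ has $j+1$ vertices and is primitive, by
total minimality. By Wielandt's bound, any two vertices are joined by paths of
every length at least $j^2+1$. Consequently:
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item A word of $Y_j$ of length $l\ge j$ occurs in an $n$-periodic point of
$Y_j$ whenever $n\ge l+j^2+1$.
\end{enumerate}

Fix $j_0\ge3$ such that $Y_{j_0}$ has entropy at most $1/10$ and
$3r_j^{-1}\log\ell_j\le1/10$ for $j\ge j_0$. Put $\tau_j=\cos\log\log j$ and
\[
M=\bigl([-1,1]\times Y_\infty\times X^\infty\bigr)\cup
\bigcup_{j\ge j_0}\bigl(\{\tau_j\}\times Y_j\times X^j\bigr).
\]
We call these sets the \emph{layers} of index $\infty$ and $j$. By~(a), $M$ is
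compact. Give it the normalized maximum metric. Let $\varphi$ fix the label
$\alpha$ of a point $(\alpha,y,x)$ and shift $y$ and $x$. A reversal is given by
$(\alpha,y,x)\mapsto(\alpha,(y_{-t}),(-x_{-t}))$.

\paragraph{Closing.}
Let $n$ be large, and let $i$ be the least integer with $\ell_i\ge n$. Then
$i\sim\log_2n$ and $r_i=O(n/\log n)$. Put $J=\lfloor n^{1/3}\rfloor$ and
$l=n-r_i-J^2-1=n-o(n)$. Take a point $(\alpha,y,x)$ in layer $j\le\infty$, and
let $v$ and $u$ be the words of $y$ and $x$ in a window of length $l$. By~(d),
$v$ extends to an $n$-periodic point of $Y_{j'}$ whenever
$j_0\le j'\le\min(j,J)$. We claim that such a $j'$ can be chosen with
\[
(u0^{n-l})^\infty\in X^{j'},\qquad|\tau_{j'}-\alpha|=O(1/\log n).
\]
\begin{itemize}
\item If $j\le i$, take $j'=j$ and use~(b).
\item If $j>i$ and $r_j<n$, take $j'=i$ and use~(c). Here $2^j<i2^i$, so
$|\tau_j-\tau_i|\le(j-i)/(i\log i)\le1/(i\log2)$.
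\item If $r_j\ge n$ or $j=\infty$, then $u$ is unmixed, and only the label
matters. If $j\le J$, take $j'=j$. Otherwise, put $\kappa=\ee^{-7}$. The
function $\log\log s$ increases by $7>2\pi$ on the real interval
$[J^\kappa,J]$, so $\alpha=\cos\log\log s$ for some $s$ in it. For
$j'=\lceil s\rceil$ we get $|\tau_{j'}-\alpha|\le J^{-\kappa}$.
\end{itemize}
Let the window start at time $-\lceil\log_2n\rceil$. The resulting point of
$M_n$ follows the given orbit within $O(1/\log n)$ at all times
$0\le t<l-2\lceil\log_2n\rceil$. So $\varphi$ closes with precision
$O(1/\log n)$. In particular, \hy{WPS} holds.

\paragraph{Entropy and pressure.}
The entropy of an invariant measure equals that of its projection to the two
symbolic coordinates. This gives \hy{USCE}. Only layers with $j<4n$ meet $M_n$,
and within a layer distinct points of $M_n$ are at $d_n$-distance bounded below
by an absolute constant. This gives \hy{PAP$^+$}. By \hy{WPS}, for all
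$\e,\eta>0$ and large $n$, the balls $B_{\lfloor(1-\eta)n\rfloor}(z,\e)$ with
$z\in M_n$ cover $M$. Hence $\liminf_n n^{-1}\log Z_n(V)\ge\fp(V)$ for all
$V\in C(M)$, and \hy{PAP} holds.

\paragraph{Failure of the FT.}
Take $G=\alpha+x_0/2$, so that $\sigma=x_0$. Both $1$ and $-1$ are limit points
of $(\tau_j)$.

Along a sequence with $\tau_j\to1$, let $n=\ell_j$. The words~\eqref{words} with
$r=r_j$ and $L=n/2-r_j$ define points of $X^j$, and $Y_j$ has an $n$-periodic
point by~(d). The left-hand side of~\eqref{test} is thus at least $1+\log2$.

Along a sequence with $\tau_j\to-1$, let $n=2^j$. We bound the total weight of
the points of $M_n$ with $|S_n\sigma|<\eta n$. Each has weight at most
$\ee^{n(\alpha+\eta/2)}$. There are fewer than $4n$ possible layers, and at most
$\ee^{n/10+o(n)}$ choices of $y$. If $x_0\cdots x_{n-1}$ is mixed, then by~(a)
the index $i$ of the layer is less than $j$. This leaves three cases.
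\begin{itemize}
\item The word $x_0\cdots x_{n-1}$ is unmixed. These points contribute at
exponential rate at most $1+\eta/2+1/10+H_2(\eta)$.
\item The layer satisfies $j/2\le i<j$. Then $\alpha=-1+o(1)$, and the rate is
at most $-1+\eta/2+1/10+\log3$.
\item The word is mixed and $i<j/2$, so that $x\in X^i_w$ for some $w$. Cut
$[0,n)$ into pieces of length $r_i$. The core of $x$ on each piece is empty or a
subword of $w$, which leaves at most $1+\ell_ir_i^2\le\ell_i^3$ possibilities
per piece. Since $\ell_i=o(n)$, there are at most
$3^{\ell_i}\ell_i^{3n/r_i}\le\ee^{n/10+o(n)}$ choices of $x$. The rate is at
most $1+\eta/2+1/5$.
\end{itemize}
For small $\eta$, all three rates are less than $1+\log2$. So~\eqref{test}
fails, and the proof of Theorem~C is complete.\qed

\subsection*{Frequently used notation}
\addcontentsline{toc}{section}{Frequently used notation}

\begin{tabular}{ll}
\hy{WPS} & closing in time $o(n)$, Introduction\\
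\hy{DC}, \hy{UDC}, \hy{MC} & Dini, uniform Dini and mean closing, Section~\ref{s:hyp}\\
\hy{USCE}, \hy{PAP}, \hy{PAP$^+$} & conditions on entropy and pressure, Section~\ref{s:hyp}\\
\hy{P}, $c_L$ & packing condition and packing cost, Section~\ref{s:pre}\\
$\KK$ & attainable measures, Introduction\\
$d_n$, $\bar d_n$ & maximal and mean distance along $n$ iterates
\end{tabular}

\end{document}
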